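\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bfseries A Short Proof of Equilibrium Uniqueness\\ in Contests with at Most Six Battlefields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two contestants fight simultaneous Tullock battles and share a prize according to the number of battles each wins. Kuang and Lu (2026) prove that, with at most six battlefields and discriminatory power at most one, there is exactly one equilibrium, in which at most one contestant randomizes and does so over two effort levels. We give a short, self-contained proof for all admissible prize schedules, cost ratios, and mixed strategies. After a change of variable, the curvature of the expected prize has the sign of a concave function on each side of equal effort. This observation covers all six battlefield counts at once and removes the need to count polynomial roots. The equilibrium is then constructed directly, without a general existence theorem or a classification of mixed equilibria.
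\end{abstract}

\section{Introduction}\label{S1}

When a prize depends on the number of battles won, the return to effort can fall, rise, and fall again. A contestant may then be indifferent between distant effort levels, and first-order conditions no longer determine equilibrium. \citet[hereafter KL]{KL} show that this causes no multiplicity as long as there are at most six battlefields. Their proof rests on a detailed study of the signs of polynomial coefficients. \emph{Is there a simpler reason why small contests have only one equilibrium?}

We work in KL's model without further restrictions. The prize schedule is any nonconstant, nondecreasing, symmetric division of a unit prize. Marginal costs may differ, discriminatory power is any \(r\in(0,1]\), and contestants may randomize over uneven allocations. Theorem~\ref{thm:main} below is KL's uniqueness theorem (their Theorem~1), together with their finding that the lower-cost contestant never mixes with five or fewer battlefields. Their separate results on infinite supports and on majority rule in larger contests are not treated here.

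The main step concerns the expected prize \(\varphi(t)\) at effort ratio \(t\). In the variable \(x=t^r+t^{-r}\), on either side of \(t=1\), the second derivative \(\varphi''\) has the sign of a concave polynomial of degree at most two minus a convex function. A concave function is positive on an interval, so each side contains at most one region of increasing returns. Two elementary inequalities show that the two sides cannot both contain one. This argument replaces KL's three Bernstein-basis computations, for three or four, for five, and for six battlefields. The last of those tracks the signs of twelve coefficients as three parameters vary.

The remaining steps also become shorter. One integration shows that the tangent at \(t=1\) lies above \(\varphi\), where KL check seven tangent-gap polynomials. The mixing probabilities follow from a single first-order condition against a two-point lottery. We therefore need neither KL's existence and scalar-reduction result nor their cost-balance identity and participation restrictions for arbitrary mixed equilibria. The proof uses only elementary calculus and probability.

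\medskip
\noindent\textbf{Related literature.} The closest work is KL, which contains the only earlier proof we know of, and we keep its geometric plan. The two properties of \(\varphi\) in Lemmas~\ref{lem:curvature} and~\ref{lem:tangent} are established within the proof of KL's Lemma~B.2. Our contribution is the way they are proved and the shorter route from them to the theorem. Checking the pure contestant's deviations through tangents at reciprocal ratios is also KL's idea (Section~4.2 and Proposition~4), and they use the variable \(w\) that appears below. The substitution \(x=z+1/z\) is the classical one for palindromic polynomials.

The model of count-dependent prizes comes from \citet*[hereafter FKL]{FKL}, who obtain a unique, pure equilibrium with \(J\) battlefields when \(r\leq1/\lceil J/2\rceil\). Equalizing effort two battlefields at a time goes back to \citet[hereafter KP]{KP} for majority rule and to FKL for general schedules. We apply their comparison to tail probabilities, which avoids a separate treatment of zero efforts. The constant-sum transformation in our last step is used by KP and \citet{Ewerhart}. For a single Tullock battle, equilibria in which only one contestant mixes are constructed by \citet{Wang} and shown to be unique by \citet{Ewerhart} and \citet{FengLu}. None of these results is assumed in our proofs.

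\medskip
\noindent\textbf{Roadmap.} Section~\ref{S2} sets up the contest. Section~\ref{S3} describes the shape of the expected prize, and Section~\ref{S4} derives uniqueness from it. Section~\ref{S5} explains where the bound of six is used. The appendices contain all proofs.

\section{Model and Equalization}\label{S2}

\subsection{Prizes, Efforts, and Payoffs}

Contestants \(A\) and \(B\) simultaneously choose effort vectors \(\mathbf e_A,\mathbf e_B\in\mathbb R_{\geq0}^J\). Fix \(r\in(0,1]\). Given these vectors, battles are decided independently. Contestant \(i\) wins battle \(j\) with probability \(e_{ij}^r/(e_{Aj}^r+e_{Bj}^r)\), read as \(1/2\) if both efforts vanish. A contestant who wins \(n\) battles receives \(q_n\in[0,1]\).

\begin{definition}[Admissibility]
The schedule \((q_0,\ldots,q_J)\) is \emph{admissible} if it is nondecreasing, \(q_J>q_0\), and \(q_n+q_{J-n}=1\) for all \(n\).
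\end{definition}

All schedules below are admissible. Write \(W_i\) for the number of battles won by \(i\) and \(E_i=\sum_je_{ij}\) for her total effort. Her payoff is \(\pi_i=\mathbb E[q_{W_i}-c_iE_i]\), where \(c_A=c\in(0,1]\) and \(c_B=1\). A strategy is any distribution over effort vectors under which \(E_i\) has finite mean. A Nash equilibrium is \emph{pure} if neither contestant randomizes, and \emph{semi-pure} if one chooses a fixed nonzero vector and the other randomizes.

\subsection{Uniform Allocations}

Call an effort vector \emph{uniform} if all its coordinates agree.

\begin{lemma}[Equalization]\label{lem:equalization}
Suppose the rival uses only uniform vectors and exerts effort with positive probability. Then every nonuniform vector earns strictly less than the uniform vector with the same total.
\end{lemma}

The reason is that averaging two unequal efforts raises both the chance of winning at least one of the two battles and the chance of winning both. Appendix~\ref{app:A} contains the proof.

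Suppose both vectors are uniform, the rival's is nonzero, and own effort is \(t\geq0\) times the rival's. With \(z=t^r\), the expected prize is
\[
\varphi(t)=\sum_{n=0}^Jq_n\binom Jn\frac{z^n}{(1+z)^J}.
\]
This function takes values in \([0,1]\), is continuous on \([0,\infty)\), and is analytic on \((0,\infty)\). Admissibility gives \(\varphi(t)+\varphi(1/t)=1\), and hence
\begin{equation}\label{eq:reciprocal}
\varphi'(1/t)=t^2\varphi'(t)\qquad(t>0).
\end{equation}

\section{The Shape of the Expected Prize}\label{S3}

We first write the marginal prize in a form common to all \(J\leq6\). We then state the two properties of \(\varphi\) on which uniqueness depends.

\subsection{One Formula for All Six Counts}

Differentiating the binomial sum gives
\begin{equation}\label{eq:marginal-J}
t\varphi'(t)=\frac{\sum_{n=1}^Ja_nz^n}{(1+z)^{J+1}},
\qquad a_n=rJ\binom{J-1}{n-1}(q_n-q_{n-1}).
\end{equation}
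The coefficients are nonnegative, not all zero, and palindromic: \(a_n=a_{J+1-n}\). In particular, \(\varphi\) is strictly increasing. Multiplying the numerator and denominator by \(1+z\) produces an expression with the same three properties and with \(J+1\) in place of \(J\). For every \(J\leq6\), there are therefore constants \(\alpha,\beta,\gamma\geq0\), not all zero, such that
\begin{equation}\label{eq:marginal}
t\varphi'(t)=\frac{\alpha(z+z^6)+\beta(z^2+z^5)+\gamma(z^3+z^4)}{(1+z)^7}.
\end{equation}

\subsection{Curvature and the Tangent at Equal Effort}

Let \(\mathcal C=\{t>0:\varphi''(t)>0\}\) be the region of increasing returns.

\begin{lemma}[One interval of increasing returns]\label{lem:curvature}
If \(J\leq6\), then \(\mathcal C\) is an interval, possibly empty, contained in \((0,1)\) or in \((1,\infty)\). If \(J\leq5\), it is contained in \((0,1)\).
\end{lemma}

\begin{lemma}[Tangent at equal effort]\label{lem:tangent}
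If \(J\leq6\), then \(\varphi(t)-\varphi(1)<\varphi'(1)(t-1)\) for all \(t\geq0\) with \(t\neq1\).
\end{lemma}

Appendix~\ref{app:B} proves both lemmas. The first limits the number of best responses to a fixed uniform effort. The second keeps all of them on the same side of the rival's effort.

\section{Uniqueness with at Most Six Battlefields}\label{S4}

\subsection{Best Responses to a Fixed Effort}

For \(\sigma>0\), let
\[
\Gamma(\sigma)=\operatorname*{arg\,max}_{t\geq0}\{\varphi(t)-\sigma t\},
\qquad
I(\sigma)=[\min\Gamma(\sigma),\max\Gamma(\sigma)].
\]
Since \(0\leq\varphi\leq1\), the set \(\Gamma(\sigma)\) is a nonempty compact subset of \([0,1/\sigma]\). Following KL, we call its elements \emph{contacts}. They are the optimal effort ratios when own marginal cost times the rival's total effort equals \(\sigma\).

\begin{lemma}[Contacts and their reciprocals]\label{lem:contacts}
Let \(J\leq6\). Suppose that either \(\mathcal C\subseteq(0,1)\) and \(0<\mu\leq1\), or \(\mathcal C\subseteq(1,\infty)\) and \(\mu\geq1\). Then there is \(\sigma>0\) such that \(\mu\in I(\sigma)\), the set \(\Gamma(\sigma)\) has at most two elements, and every positive \(t\in\Gamma(\sigma)\) satisfies
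\begin{equation}\label{eq:strict}
\varphi(u)-\varphi(1/t)<\varphi'(1/t)(u-1/t)\qquad(u\geq0,\ u\neq1/t).
\end{equation}
\end{lemma}

\subsection{The Unique Equilibrium}

\begin{theorem}[Kuang and Lu]\label{thm:main}
Let \(J\leq6\). For every admissible schedule and all \(r,c\in(0,1]\), the contest has exactly one Nash equilibrium. It uses only uniform vectors and is pure or semi-pure. A contestant who randomizes uses exactly two effort levels. If \(J\leq5\), contestant \(A\) does not randomize.
\end{theorem}

The equilibrium is built from Lemma~\ref{lem:contacts}. If \(\mathcal C\subseteq(0,1)\), contestant \(A\) fixes her effort and \(B\) draws her effort ratio from the contacts, with mean \(\mu=c\). Otherwise the roles are exchanged and \(\mu=1/c\). Inequality~\eqref{eq:strict} makes the fixed effort a strict best response, which forces it to be played in every equilibrium. Appendix~\ref{app:C} proves the lemma and the theorem.

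\section{Discussion and Conclusion}\label{S5}

The bound of six is used only through Lemmas~\ref{lem:curvature} and~\ref{lem:tangent}, and the second of these fails at seven. Under majority rule with \(J=7\) and \(r=1\), equation~\eqref{eq:marginal-J} gives \(\varphi'(1)=35/64>1/2=\varphi(1)-\varphi(0)\). This is the profitable withdrawal noted by KL. Their Examples~2 and~3 show that seven battlefields allow multiple equilibria and mixing by both contestants, so the theorem cannot be extended.

Step~3 of the proof of Lemma~\ref{lem:curvature} also identifies, from the schedule alone, a contestant who never mixes when \(J=6\). If \(5(q_2-q_1)+10(q_3-q_2)\geq2(q_1-q_0)\), then \(A\) plays a pure strategy for all \(r\) and \(c\). Otherwise \(B\) does.

\appendix
\numberwithin{equation}{section}

\section{Proof for Section~\ref{S2}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:equalization}]
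Fix own total effort \(E>0\). Against the zero vector, the uniform allocation wins every battle and so is optimal. It remains to prove strict optimality against a rival who spends \(a>0\) on each battlefield. With \(W\) denoting own victories,
\[
\mathbb E[q_W]=q_0+\sum_{n=1}^J(q_n-q_{n-1})\Pr(W\geq n).
\]
It therefore suffices to show that, for each \(1\leq n\leq J\), the uniform allocation is the only maximizer of \(\Pr(W\geq n)\) among allocations with total \(E\).

A maximizer exists by continuity and compactness. It has at least \(n\) positive coordinates, because the maximum is positive. Suppose two of its coordinates \(e_1,e_2\) differ. Put \(p(e)=e^r/(e^r+a^r)\) and \(p_j=p(e_j)\), and let \(W'\) count victories on the other battlefields. Then
\begin{align*}
\Pr(W\geq n)={}&\Pr(W'\geq n)+\Pr(W'=n-1)\,[1-(1-p_1)(1-p_2)]\\
&+\Pr(W'=n-2)\,p_1p_2.
\end{align*}
The functions \(\log p\) and \(-\log(1-p)\) have strictly decreasing derivatives \(ra^r/[e(e^r+a^r)]\) and \(re^{r-1}/(e^r+a^r)\), so both are strictly concave. Replacing \(e_1,e_2\) by their average thus strictly raises both \(p_1p_2\) and \(1-(1-p_1)(1-p_2)\). This remains true if one effort is zero, in which case \(p_1p_2\) rises from zero.

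No battle is won with certainty, and at least \(n-2\) of the other coordinates are positive. Hence \(\Pr(W'=n-2)>0\) if \(n\geq2\), and \(\Pr(W'=n-1)>0\) if \(n=1\). Averaging strictly raises \(\Pr(W\geq n)\), a contradiction.
\end{proof}

\section{Proofs for Section~\ref{S3}}\label{app:B}

Both proofs use \(z=t^r\) and \(w=(z-1)/(z+1)\).

\begin{proof}[Proof of Lemma~\ref{lem:curvature}]
\emph{Step 1: The sign of the curvature.} Put \(x=z+1/z\). Equation~\eqref{eq:marginal} becomes
\[
t\varphi'(t)=\frac{D(x)}{(x+2)^3},\qquad D=\alpha(x^2-x-1)+\beta(x-1)+\gamma>0.
\]
Since \(t\,dx/dt=rw(x+2)\), a second differentiation gives
\begin{gather*}
(x+2)^3t^2\varphi''(t)=-rwN-D,\\
N=3D-(x+2)D'=\alpha(x^2-6x-1)+\beta(2x-5)+3\gamma.
\end{gather*}
In particular \(\varphi''(1)<0\). For \(t\neq1\), let \(\zeta=\min\{z,1/z\}\), so that \(x=\zeta+1/\zeta\) and \(|w|=(1-\zeta)/(1+\zeta)\). Then
\[
\frac D{|w|}=\frac{\alpha(\zeta^{-2}+\zeta^3)+\beta(\zeta^{-1}+\zeta^2)+\gamma(1+\zeta)}{1-\zeta}.
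\]
Writing \(\zeta^{-k}+\zeta^{k+1}=(1-\zeta)(\zeta^{-k}+\cdots+\zeta^k)+2\zeta^{k+1}\) for \(k=0,1,2\) splits this as \(D/|w|=S+R\), where
\[
S=\alpha(x^2+x-1)+\beta(x+1)+\gamma>0,\qquad
R=\frac{2(\alpha\zeta^3+\beta\zeta^2+\gamma\zeta)}{1-\zeta}>0.
\]
Consequently,
\begin{equation}\label{eq:sign}
\varphi''(t)>0\quad\Longleftrightarrow\quad(\pm rN-S)-R>0,
\end{equation}
with the plus sign for \(t<1\) and the minus sign for \(t>1\).

\smallskip
\emph{Step 2: One interval on each side.} The polynomial \(\pm rN-S\) has degree at most two in \(x\), and its \(x^2\) coefficient is \((\pm r-1)\alpha\leq0\). It is therefore concave. The function \(\zeta=(x-\sqrt{x^2-4})/2\) is positive and convex for \(x>2\), and so are its positive integer powers. Since \(R\) is a power series in \(\zeta\) with nonnegative coefficients, \(R\) is convex in \(x\). Thus \((\pm rN-S)-R\) is concave in \(x\), and the set where it is positive is an interval. As \(x\) is monotone in \(t\) on each side of one, both \(\mathcal C\cap(0,1)\) and \(\mathcal C\cap(1,\infty)\) are intervals.

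\smallskip
\emph{Step 3: Only one side.} Because \(r\leq1\) and \(S,R>0\), condition~\eqref{eq:sign} requires \(N-S>0\) when \(t<1\), and \(N+S<0\) when \(t>1\). For \(x\geq2\),
\begin{align*}
N-S&=-7\alpha x+\beta(x-6)+2\gamma\leq(\beta+\gamma-7\alpha)x,\\
N+S&=\alpha(2x^2-5x-2)+\beta(3x-4)+4\gamma\geq2(\beta+\gamma-2\alpha).
\end{align*}
Hence \(\mathcal C\subseteq(0,1)\) if \(\beta+\gamma\geq2\alpha\), and \(\mathcal C\subseteq(1,\infty)\) otherwise. This proves the first assertion.

\smallskip
\emph{Step 4: Five or fewer battlefields.} For \(J\leq5\), raise the denominator in~\eqref{eq:marginal-J} only to \((1+z)^6\). Then \(\varphi'(t)\) is \(t^{r-1}\) times a nonnegative combination of \((1+z^4)/(1+z)^6\) and \(z^k/(1+z)^6\), \(k=1,2,3\). The last three functions decrease for \(z\geq1\). The first has derivative \(-2(z^4-2z^3+3)/(1+z)^7\), which is negative because \(z^4-2z^3\geq-27/16\). So \(\varphi'\) decreases on \([1,\infty)\).
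\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Regard \(\varphi\) as a function of \(w\in[-1,1)\). Substituting \(z=(1+w)/(1-w)\) and \(t\,dw/dt=r(1-w^2)/2\) in~\eqref{eq:marginal} gives
\[
32r\,\frac{d\varphi}{dw}=\alpha(1+10w^2+5w^4)+\beta(1+2w^2-3w^4)+\gamma(1-2w^2+w^4).
\]
The three polynomials are even, and on \([-1,1]\) they are listed from largest to smallest. Put \(\kappa=(\alpha+\beta+\gamma)/(32r)\), so that \(\varphi'(1)=\kappa r/2\). For \(t\neq1\), let \(v=|w|\in(0,1]\). Integrating from \(0\) to \(w\) yields \(\varphi(t)-\varphi(1)=\kappa wH\), where
\[
1-v\Bigl(\frac{2v}3-\frac{v^3}5\Bigr)\leq H\leq1+v\Bigl(\frac{10v}3+v^3\Bigr).
\]
If \(w>0\), then \((1-v)(10v/3+v^3)\leq5/6+27/256<1\), so \(H<1/(1-v)\). If \(w<0\), we use that \(2v/3-v^3/5\) increases on \([0,1]\). It is at most \(7/15<1/(1+v)\), so \(H>1/(1+v)\). In both cases,
\[
\varphi(t)-\varphi(1)<\frac{\kappa w}{1-w}=\frac\kappa2(t^r-1)\leq\frac{\kappa r}2(t-1)=\varphi'(1)(t-1).\qedhere
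\]
\end{proof}

\section{Proofs for Section~\ref{S4}}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:contacts}]
A positive contact \(t\in\Gamma(\sigma)\) is an interior maximizer, so \(\varphi'(t)=\sigma\) and \(t\notin\mathcal C\).

\smallskip
\emph{Step 1: Every \(m>0\) lies in some \(I(\sigma)\).} Consider the set of slopes having a contact at most \(m\), and the set of slopes having a contact at least \(m\). These sets cover \((0,\infty)\). Both are closed in \((0,\infty)\), since contacts are locally bounded and a limit of maximizers is a maximizer. The first contains \(1/m\). The second contains every \(\sigma\) small enough that \(\varphi(2m)-2\sigma m>\varphi(m)\). By connectedness the two sets meet.

\smallskip
\emph{Step 2: Each \(I(\sigma)\) equals \(\{1\}\) or lies strictly on one side of one.} For a contact \(t\neq1\), optimality and Lemma~\ref{lem:tangent} give
\[
\sigma(t-1)\leq\varphi(t)-\varphi(1)<\varphi'(1)(t-1).
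\]
Thus \(t-1\) has the sign of \(\varphi'(1)-\sigma\). This also holds for a contact \(t=1\), where both numbers vanish. The sign of \(t-1\) is therefore the same for all contacts.

\smallskip
\emph{Step 3: Any two contacts have a point of \(\mathcal C\) strictly between them.} Otherwise \(\varphi(t)-\sigma t\) would be concave between two of its maximizers, and so constant there. By analyticity it would be constant on \((0,\infty)\), which is impossible because \(\varphi\) is bounded. Given three contacts, the middle one would lie between two points of the interval \(\mathcal C\), and hence in \(\mathcal C\). So each \(\Gamma(\sigma)\) has at most two elements.

\smallskip
\emph{Step 4: Reciprocals.} Choose \(\sigma\) with \(\mu\in I(\sigma)\). For a positive \(t\in\Gamma(\sigma)\), choose \(\sigma'\) with \(1/t\in I(\sigma')\). If \(\mathcal C\subseteq(0,1)\) and \(\mu\leq1\), Step~2 gives \(t\leq1\) and then \(I(\sigma')\subseteq[1,\infty)\). If \(\mathcal C\subseteq(1,\infty)\) and \(\mu\geq1\), it gives \(t\geq1\) and \(I(\sigma')\subseteq[0,1]\). Either way \(I(\sigma')\) misses \(\mathcal C\), so Step~3 gives \(\Gamma(\sigma')=\{1/t\}\). Since \(\sigma'=\varphi'(1/t)\), this is~\eqref{eq:strict}.
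\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \((i,k)=(A,B)\) if \(\mathcal C\subseteq(0,1)\), and \((i,k)=(B,A)\) otherwise. By Lemma~\ref{lem:curvature}, \(i=A\) whenever \(J\leq5\), and \(\mu=c_i/c_k\) satisfies the hypothesis of Lemma~\ref{lem:contacts}. Take \(\sigma\) from that lemma and put \(X=\sigma/c_k\), so that \(c_iX=\sigma\mu\).

\smallskip
\emph{Step 1: The candidate.} Let \(F_i^*\) be the pure strategy that spreads total effort \(X\) uniformly. Against it, a uniform total \(tX\) earns contestant \(k\) the payoff \(\varphi(t)-\sigma t\). By Lemma~\ref{lem:equalization}, her best responses are exactly the lotteries over uniform vectors with total \(TX\), where \(T\) takes values in \(\Gamma(\sigma)\). This set has at most two points and \(\mu\in I(\sigma)\), so exactly one such lottery has \(\mathbb E[T]=\mu\). Call it \(F_k^*\).

\smallskip
\emph{Step 2: Existence.} Against any of the lotteries in Step~1, a uniform total \(sX\), \(s\geq0\), earns contestant \(i\)
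\[
\Pi(s)=\mathbb E[g_T(s)]-\sigma\mu s.
\]
Here \(g_t(s)=\varphi(s/t)\) for \(t>0\), while \(g_0(s)=q_J\) for \(s>0\) and \(g_0(0)=1/2<q_J\). For a positive contact \(t\), equation~\eqref{eq:reciprocal} gives \(g_t'(1)=t\varphi'(t)=\sigma t\). Also \(g_0'(1)=0\). Hence
\begin{equation}\label{eq:foc}
\Pi'(1)=\sigma(\mathbb E[T]-\mu).
\end{equation}
Moreover, for every contact \(t\) and every \(s\neq1\),
\[
g_t(s)-g_t(1)\leq\sigma t(s-1).
\]
This is immediate for \(t=0\). For \(t>0\) it holds strictly, by~\eqref{eq:strict} with \(u=s/t\). Under \(F_k^*\) we have \(\mathbb E[T]=\mu>0\), so taking expectations gives \(\Pi(s)<\Pi(1)\) for all \(s\neq1\). Together with Lemma~\ref{lem:equalization}, this makes \(F_i^*\) the only best response to \(F_k^*\). In particular, \((F_i^*,F_k^*)\) is an equilibrium, and it has the stated form.

\smallskip
\emph{Step 3: Uniqueness.} Put \(K=\pi_i+c_k\mathbb E[E_k]\). The two prizes sum to one, so \(\pi_k=1-K-c_i\mathbb E[E_i]\). Best responses of \(i\) therefore maximize \(K\), and those of \(k\) minimize it. For any equilibrium \((F_i,F_k)\) of the unrestricted contest,
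\[
K(F_i^*,F_k^*)\leq K(F_i^*,F_k)\leq K(F_i,F_k)\leq K(F_i,F_k^*).
\]
Thus \(F_i\) is a best response to \(F_k^*\), and Step~2 gives \(F_i=F_i^*\). It follows that \(F_k\) is one of the lotteries in Step~1. Since \(s=1\) is optimal against it, \eqref{eq:foc} forces \(\mathbb E[T]=\mu\). Hence \(F_k=F_k^*\).
\end{proof}

\end{document}
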